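# Automatic relevance priors and their guarantees in sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse Bayesian learning gives each regression coefficient its own prior variance and fits these variances by marginal likelihood. The objective is nonconvex, so what one computes is a stationary point. Do such points predict well when the data are noisy and the predictors are correlated? We show that, once the working noise variance exceeds about $2\sigma^2\log p$, every stationary point with few degrees of freedom satisfies an oracle inequality with leading constant one. We also give conditions under which all limit points of the greedy Tipping–Faul algorithm are of this kind. The design enters only through the cancellation among the terms of the target after adjustment for other predictors, so nearly identical columns are allowed. The same argument gives a deterministic polynomial-time algorithm that matches the best $s$-term least squares fit, to any accuracy $\eta$, with $O(s/\kappa)$ predictors, where $\kappa$ is a partial correlation eigenvalue. The known bound under this condition comes from forward selection and has an extra factor $\log(1/\eta)$, which we show that forward selection cannot avoid.

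## 1 Introduction

When a regression has more predictors than observations, the main job of a prior is to decide which predictors to ignore. Automatic relevance determination (MacKay, 1992; Neal, 1996), also called sparse Bayesian learning (Tipping, 2001), leaves that decision to the data. Each coefficient receives a normal prior with its own variance, the variances are fitted by marginal likelihood, and many of them come out exactly zero. The posterior remains normal, and the method is often reported to handle collinearity better than the lasso. But the marginal likelihood is not concave, and algorithms return only stationary points. Two questions follow. Do these points attain the optimal prediction rate? If so, on which designs?

Existing answers are partial. Wipf and Rao (2004) identified the global optimum in the noiseless case and showed that local optima are attained with at most $n$ nonzero variances. Wipf et al. (2011) and Wipf (2011) gave noiseless recovery results for coefficients of very different magnitudes and for clustered dictionaries. With noise, Aravkin et al. (2014) and Yee and Atchadé (2017) studied orthogonal designs or asymptotics in fixed dimension. There is also a general theory for local solutions of nonconvex problems (Zhang and Zhang, 2012; Loh and Wainwright, 2015). It concerns penalties that separate over coordinates, which the marginal likelihood penalty does not, and it assumes restricted eigenvalues, which fail under strong collinearity. To our knowledge, no high-dimensional oracle inequality has been available for the stationary points on correlated designs.

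A related gap exists in subset selection, where one seeks a few columns that fit within $\eta$ of the best $s$ columns. Some design condition is needed for this to be tractable (Foster et al., 2015), and there are two main kinds of guarantee.

- With $\phi$ a sparse eigenvalue of the normalized design, $O(s/\phi)$ columns suffice (Axiotis and Sviridenko, 2021; see also Zhang, 2011, and Liu and Barber, 2020). This bound becomes vacuous if any two columns are nearly parallel.
- With $\kappa\ge\phi$ an eigenvalue of the partial correlations among the $s$ target columns alone, forward selection needs $O\{(s/\kappa)\log(1/\eta)\}$ columns (Natarajan, 1995; Liberty and Sviridenko, 2017; Das and Kempe, 2018). The analysis is that of greedy set cover, for which a logarithm is unavoidable (Feige, 1998).

We show that in least squares the logarithm can be removed: $O(s/\kappa)$ columns suffice.

To fix notation, let $y=\mu+\varepsilon$, with $\mu\in\mathbb R^n$ arbitrary and $\varepsilon\sim\mathsf N(0,\sigma^2I)$. Let $X$ be a fixed $n\times p$ matrix with nonzero columns $x_j$. Write $P_T$ for the projection onto the span of the columns indexed by $T$. The working model is $y\mid b\sim\mathsf N(Xb,\lambda I)$, with independent priors $b_j\sim\mathsf N(0,\lambda\gamma_j)$. Here $\lambda>0$ is chosen by the user and $\gamma\in[0,\infty)^p$ is fitted. Put

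$$K=\sum_j\gamma_jx_jx_j^\top,\qquad M=(I+K)^{-1},\qquad H=I-M .$$

Maximizing the marginal likelihood means minimizing

$$F(\gamma)=f(\gamma)+\lambda L(\gamma),\qquad f=y^\top My,\qquad L=\log\det(I+K). \tag{1}$$

The posterior of $Xb$ is $\mathsf N(\hat\mu,\lambda H)$, where $\hat\mu=Hy$. We call $d=\operatorname{tr}H$ the degrees of freedom.

Our arguments use a known identity (e.g., Dereziński et al., 2020): $H$ is the mean of $P_T$ for a determinantal random set $T$ of expected size $d$. Thus $\hat\mu$ is an average of least squares fits on small subsets, however $\gamma$ was chosen from the data. The key observation is that, at a stationary point, the variance of these fits is exactly $\lambda d$. This term absorbs the noise, and it forces a stationary point with large $d$ to fit at least as well as the sparse target.

Section 2 states the design condition and the three theorems, and Section 3 proves them. Section 4 gives examples, including separations from the lasso and from forward selection. Section 5 concludes, and the Appendix proves the claims made in the examples.

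## 2 Relevance priors and prediction rates

### 2.1 Effective sparsity

Let $\beta\in\mathbb R^p$ be a comparison vector with $s$ nonzero entries. We ask that the terms $\beta_jx_j$ do not cancel too much after adjustment for a few other columns.

**Condition NC$(m,\nu)$.** Given an integer $m\ge0$ and $\nu\ge1$, every $T\subseteq\{1,\dots,p\}$ with $|T|\le m$ satisfies

$$s\sum_j\beta_j^2\,\|(I-P_T)x_j\|^2\le\nu\,\|(I-P_T)X\beta\|^2 .$$

The number $\nu$ acts as an effective sparsity. It is unchanged if the columns are rescaled and $\beta$ is rescaled inversely.

*Remark 1.* Let $S$ be the support of $\beta$. Suppose that, for every $|T|\le m$, the correlation matrix of the nonzero residuals $(I-P_T)x_j$, $j\in S$, has smallest eigenvalue at least $\kappa$. Then NC$(m,s/\kappa)$ holds. This eigenvalue is the worst case, over responses, of the submodularity ratio of Das and Kempe (2018) for $S$ and $T$. We make no claim under a bound on that ratio for the observed response alone.

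If the columns have unit length and $\|Xb\|^2\ge\phi\|b\|^2$ for all $(m+s)$-sparse $b$, then NC$(m,s/\phi)$ holds. Indeed, $\|(I-P_T)X\beta\|^2\ge\phi\sum_{j\notin T}\beta_j^2$. The converse is far from true; see Sections 4.2–4.4.

### 2.2 Stationary points

Write $q_j=x_j^\top My$ and $w_j=(x_j^\top Mx_j)^{1/2}$. Then $\partial F/\partial\gamma_j=\lambda w_j^2-q_j^2$. So $\gamma$ is *stationary* if

$$q_j^2\le\lambda w_j^2\ \text{ for all } j,\quad\text{with equality when }\gamma_j>0. \tag{2}$$

Fix $\delta\in(0,1)$ and $s_0\in[1,p]$, and define

$$\lambda_0=\sigma^2\bigl\{1+\sqrt{2\log(p/s_0)}\bigr\}^2,\qquad u=\sigma\bigl\{1+\sqrt{2s_0+2\log(1/\delta)}\bigr\},\qquad \Delta=\|X\beta-\mu\| .$$

**Theorem 1.** *Fix $\beta$, let $\lambda>\lambda_0$, and put $\theta=\lambda_0/\lambda$. On an event of probability at least $1-\delta$, the following hold simultaneously for all stationary points $\gamma$.*

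*(a) For any design,*

$$\|\hat\mu-\mu\|^2\le\Delta^2+2\sqrt\lambda\sum_j|\beta_j|\,\|x_j\|+\frac{u^2}{1-\theta}.$$

*(b) If NC$(m,\nu)$ holds and $2d(\gamma)\le m+1$, then*

$$\|\hat\mu-\mu\|^2\le\Delta^2+\frac{(u+\sqrt{2\lambda\nu})^2}{1-\theta},\qquad \|\hat\mu-\mu\|^2+\lambda d\le\Bigl(\frac{\Delta+u+\sqrt{2\lambda\nu}}{1-\sqrt\theta}\Bigr)^2 .$$

*Proof.* See Section 3.

*Remark 2.* Take $\mu=X\beta$, $s_0=s$, $\delta=e^{-s}$ and $\lambda=4\lambda_0$. If $\nu=O(s)$, both bounds in (b) are $O\{\sigma^2s\log(ep/s)\}$, which is the minimax rate (Raskutti et al., 2011). The quantity $\|\hat\mu-\mu\|^2+\lambda d$ is the posterior expectation of $\|Xb-\mu\|^2$, so the whole posterior concentrates at this rate. If the condition holds for all $m$, then (b) covers every stationary point, because $d<n$.

It remains to see whether points covered by (b) can be reached. Tipping and Faul (2003) minimize $F$ exactly over one coordinate at a time. The greedy version of their algorithm starts at $\gamma=0$ and always updates the coordinate that gives the largest decrease.

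**Theorem 2.** *Let $\lambda\ge4\lambda_0$ and $\ell=\log(e+\|y\|^2/\lambda)$. On the event in Theorem 1, suppose NC$(m,\nu)$ holds with*

$$m\ge40\nu\ell^2+8(u+\Delta)^2/\lambda .$$

*Then the greedy iterates are bounded and satisfy $2d\le m$. Each limit point is stationary and obeys the bounds in Theorem 1(b). So does every global minimizer of $F$.*

*Proof.* See Section 3.

### 2.3 Subset selection

The factor $\ell^2$ in Theorem 2 affects the required range of $m$, though not the error bound. It disappears if we control $d$ directly, and the result then needs no probability model.

Given an integer $k\ge1$ and $\eta>0$, let $N=\max\{1,\lceil\log_2(\|y\|^2/\eta)\rceil\}$. Start at $\gamma=0$ and perform $N$ rounds, each with two phases.

- *Shrink.* While $d(\gamma)>2k$, replace $\gamma$ by $\gamma/2$.
- *Grow.* Repeat $2k$ times: choose $j$ to maximize $q_j^2/w_j^2$, and add $1/w_j^2$ to $\gamma_j$.

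Among the $N$ end-of-round vectors, keep one with the smallest $f$. Convert it to a subset by Lemma 5 below, with $r=6k+1$.

**Theorem 3.** *For any $X$ and $y$, this algorithm uses a number of arithmetic operations polynomial in $(n,p,k,N)$. It returns a set $T$ with $|T|\le6k+1$ such that*

$$\|y-P_Ty\|^2\le\|y-X\beta\|^2+\eta$$

*for every $\beta$ satisfying NC$(6k,k/16)$.*

*Proof.* See Section 3.

By Remark 1, the size of $T$ can be taken to be $O(s/\kappa)$, whatever the value of $\eta$. For least squares, and up to constants, this contains both guarantees listed in Section 1. Forward selection does not have this property; see Proposition 4.

## 3 Proofs

### 3.1 Proof of Theorem 1

Put $\pi_T=\det(X_T^\top X_T)\prod_{j\in T}\gamma_j$, with $\pi_\emptyset=1$. Let $\mathsf E$ denote expectation over a random set $T$ drawn with probability proportional to $\pi_T$, with $y$ and $\gamma$ held fixed. The first lemma is standard for determinantal measures.

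**Lemma 1.** *For $a\in\mathbb R^n$ and $z\ge0$, we have $\sum_Tz^{|T|}\pi_T=\det(I+zK)$ and*

$$\sum_Tz^{|T|}\pi_T\|(I-P_T)a\|^2=\det(I+zK)\,a^\top(I+zK)^{-1}a. \tag{3}$$

*Consequently $\mathsf EP_T=H$, $\mathsf E|T|=d$, and $\mathsf E\{|T|\,\|(I-P_T)a\|^2\}\le d\,a^\top Ma$.*

*Proof.* For any matrix $A$, $\det(I+AA^\top)$ is the sum of the principal minors of $A^\top A$. Taking columns $\sqrt{z\gamma_j}\,x_j$ gives the first identity.

Now append the column $a$. The determinant is multiplied by $1+a^\top(I+zK)^{-1}a$. The Gram determinant of $(X_T,a)$ is $\det(X_T^\top X_T)\|(I-P_T)a\|^2$. Subtracting the first identity gives (3).

Setting $z=1$ yields $\mathsf E(I-P_T)=M$, and taking traces yields $\mathsf E|T|=d$. Differentiating (3) at $z=1$ shows that the last expectation equals $d\,a^\top Ma-a^\top MKMa$. ∎

Write $v=X\beta$, and define the following functions of $\gamma$:

$$R=y^\top MHy=\sum_j\gamma_jq_j^2,\qquad \Lambda=\max_j\frac{q_j^2}{w_j^2},\qquad Z=\|\hat\mu-v\|^2+R,$$

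$$D=f-\|y-v\|^2,\qquad G=\frac{(y^\top Mv)^2}{v^\top Mv},\qquad J=G-D .$$

We set $G=0$ if $v=0$. Here $D$ is the excess of the fit criterion over that of $v$, and $G$ is the gain from adding $v$ as an unpenalized predictor.

**Lemma 2.** *For every $\gamma$:*

1. *$Z=\mathsf E\|P_Ty-v\|^2$, and $D=2y^\top Mv-Z\le2\sqrt{GZ}-Z$.*
2. *If $D\ge0$, then $R\le4G$.*
3. *$J$ is nonnegative and nondecreasing in each $\gamma_j$.*

*Proof.* Since $H=H^2+MH$, we have $\mathsf E\|P_Ty\|^2=\|\hat\mu\|^2+R$. This gives the expression for $Z$. Likewise $f=\|My\|^2+R$. Expanding $y-v=My+(\hat\mu-v)$ and using $\hat\mu^\top My=R$, we obtain

$$\|y-v\|^2=f+Z-2y^\top Mv .$$

Since $P_Tv$ is the point nearest to $v$ in the range of $P_T$,

$$v^\top Mv=\mathsf E\|v-P_Tv\|^2\le\mathsf E\|v-P_Ty\|^2=Z .$$

Hence $y^\top Mv\le\sqrt{GZ}$, which proves part 1. If $D\ge0$, then part 1 gives $R\le Z\le4G$. Finally,

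$$J=\|y-v\|^2-\min_{t\in\mathbb R}\,(y-tv)^\top M(y-tv).$$

Part 3 follows because $M\preceq I$ and $M$ is nonincreasing in $\gamma$. ∎

The design condition is used only through the next lemma.

**Lemma 3.** *If NC$(m,\nu)$ holds and $2d\le m+1$, then $G\le2\nu\Lambda$.*

*Proof.* By Lemma 1 and Markov's inequality,

$$\mathsf E\{1(|T|>m)\,\|(I-P_T)x_j\|^2\}\le\frac{d}{m+1}\,w_j^2\le\tfrac12w_j^2 .$$

Since $w_j^2=\mathsf E\|(I-P_T)x_j\|^2$, it follows that

$$s\sum_j\beta_j^2w_j^2\le2\,\mathsf E\Bigl\{1(|T|\le m)\,s\sum_j\beta_j^2\|(I-P_T)x_j\|^2\Bigr\}\le2\nu\,v^\top Mv .$$

By Cauchy–Schwarz,

$$(y^\top Mv)^2=\Bigl(\sum_j\beta_jq_j\Bigr)^2\le\Lambda s\sum_j\beta_j^2w_j^2 .$$

Combining the last two displays proves the claim. ∎

**Lemma 4.** *Let $Q_T$ be the projection onto the span of $v$ and the columns in $T$. With probability at least $1-\delta$, simultaneously for all $\gamma$,*

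$$\bigl(\mathsf E\|Q_T\varepsilon\|^2\bigr)^{1/2}\le V:=\sqrt{\lambda_0d}+u .$$

*Proof.* Put $t_T=|T|\log(p/s_0)+s_0+\log(1/\delta)$. By Gaussian concentration,

$$\|Q_T\varepsilon\|\le\sigma\bigl(\sqrt{|T|+1}+\sqrt{2t_T}\bigr)\le\sqrt{\lambda_0|T|}+u$$

except on an event of probability at most $e^{-t_T}$. These probabilities sum to $\delta e^{-s_0}(1+s_0/p)^p\le\delta$. Now apply Minkowski's inequality and $\mathsf E|T|=d$. ∎

*Proof of Theorem 1.* Work on the event in Lemma 4. As in Koltchinskii et al. (2011), we use first-order conditions to get leading constant one. Since $\|y-\hat\mu\|^2=f-R$,

$$\|\hat\mu-\mu\|^2+R=\Delta^2+D+2\varepsilon^\top(\hat\mu-v).$$

The vector $P_Ty-v$ lies in the range of $Q_T$, so

$$\varepsilon^\top(\hat\mu-v)=\mathsf E\{(Q_T\varepsilon)^\top(P_Ty-v)\}\le V\sqrt Z .$$

At a stationary point, (2) gives $\Lambda\le\lambda$ and $R=\lambda\sum_j\gamma_jw_j^2=\lambda d$. Therefore

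$$\|\hat\mu-\mu\|^2+\lambda d\le\Delta^2+D+2V\sqrt Z. \tag{4}$$

We will use the elementary inequality

$$\bigl(\sqrt{\theta\lambda d}+c\bigr)^2\le\lambda d+c^2/(1-\theta). \tag{5}$$

For (a), Lemma 2 gives $D+2V\sqrt Z\le2y^\top Mv+V^2$. Also $y^\top Mv\le\sqrt\lambda\sum_j|\beta_j|w_j$ and $w_j\le\|x_j\|$. Substitute in (4) and apply (5) with $c=u$.

For (b), Lemmas 2 and 3 give

$$D+2V\sqrt Z\le(\sqrt G+V)^2\le\bigl(\sqrt{\theta\lambda d}+c\bigr)^2,\qquad c=u+\sqrt{2\lambda\nu}.$$

The first bound follows from (4) and (5). If $B$ denotes the left side of (4), then $\lambda d\le B$, so $\sqrt B\le\Delta+\sqrt{\theta B}+c$. This is the second bound. ∎

### 3.2 Proof of Theorem 2

Suppose $\gamma_j$ is changed by $t/w_j^2$, where $t\ge-\gamma_jw_j^2>-1$. The Sherman–Morrison formula and the determinant lemma give

$$f\mapsto f-\frac{q_j^2}{w_j^2}\,\frac t{1+t},\qquad L\mapsto L+\log(1+t). \tag{6}$$

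The minimizing value of $t$ is $\max\{q_j^2/(\lambda w_j^2)-1,\,-\gamma_jw_j^2\}$. Since $q_j^2/w_j^2\le f\le\|y\|^2$, each iteration increases $L$ by at most $\ell$. Taking $t=1$ in (6) shows that the greedy iteration decreases $F$ by at least $\Lambda/2-\lambda$.

Let $g=F-\|y-v\|^2=D+\lambda L$, and let $g_i$ be its value after $i$ iterations. Put $i_0=\lceil4\nu\ell\rceil\le5\nu\ell$. For $i\le i_0$, at most $i$ variances are nonzero. Hence $2d\le2i_0\le m$, and also $L\le i_0\ell$. Lemmas 2 and 3 then give

$$2\nu\Lambda\ge G\ge D\ge g_i-\lambda i_0\ell .$$

With $c=\lambda i_0\ell+4\nu\lambda$, it follows that

$$g_{i+1}-c\le\{1-1/(4\nu)\}(g_i-c).$$

Since $g_0\le\|y\|^2\le\lambda e^\ell$, we conclude that $g_{i_0}\le c+\lambda\le10\lambda\nu\ell^2$.

Next we show that a small value of $g$ forces a small value of $d$. For any $\gamma$, Lemmas 1 and 4 give

$$f\ge\mathsf E\|(I-Q_T)(y-v)\|^2\ge\|y-v\|^2-(V+\Delta)^2 .$$

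Because $\lambda\ge4\lambda_0$, we have $(V+\Delta)^2\le\lambda d/2+2(u+\Delta)^2$. Since also $L\ge d$,

$$g\ge\lambda d/2-2(u+\Delta)^2 .$$

Thus every $\gamma$ with $g(\gamma)\le g_{i_0}$ satisfies $2d\le40\nu\ell^2+8(u+\Delta)^2/\lambda\le m$. This covers all later iterates, their limit points, and all global minimizers.

The iterates are bounded, since $\lambda\log(1+\gamma_j\|x_j\|^2)\le F(\gamma)\le F(0)$. The greedy decrease tends to zero. By continuity, no limit point can be improved by changing one coordinate, so each limit point satisfies (2). Global minimizers also satisfy (2), and Theorem 1(b) applies. ∎

### 3.3 Proof of Theorem 3

We first describe the conversion to a subset. It combines an inequality for elementary symmetric polynomials, in the manner of Guruswami and Sinop (2012), with the derandomized volume sampling of Deshpande and Rademacher (2010).

**Lemma 5.** *Given $\gamma$ and an integer $r>2d$, one can find, in polynomially many arithmetic operations, a set $T$ with $|T|\le r$ and $\|y-P_Ty\|^2\le f(\gamma)$.*

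*Proof.* If $K$ has rank at most $r$, choose a basis among the columns with $\gamma_j>0$. Then $I-P_T\preceq M$, and we are done.

Otherwise, let $\tau_i$ and $\xi_i$ be the eigenvalues and orthonormal eigenvectors of $K$. Let $e_r$ be the $r$th elementary symmetric polynomial, and let $\tau_{-i}$ omit $\tau_i$. Comparing coefficients of $z^r$ in Lemma 1 gives

$$\mathsf E\bigl\{\|y-P_Ty\|^2\bigm||T|=r\bigr\}=\sum_i(\xi_i^\top y)^2\,\frac{e_r(\tau_{-i})}{e_r(\tau)}. \tag{7}$$

Fix $i$. Let $a$ be the number of entries of $\tau_{-i}$ that are at least one, and let $b$ be the sum of the other entries. Since $\min(t,1)\le2t/(1+t)$, we have $a+b\le2d<r$.

Every $r$-subset of $\tau_{-i}$ contains at least $r-a$ entries smaller than one. Hence $(r-a)\,e_r(\tau_{-i})\le b\,e_{r-1}(\tau_{-i})$, and so $e_r(\tau_{-i})\le e_{r-1}(\tau_{-i})$. Therefore

$$e_r(\tau)=e_r(\tau_{-i})+\tau_i\,e_{r-1}(\tau_{-i})\ge(1+\tau_i)\,e_r(\tau_{-i}),$$

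and (7) is at most $y^\top My=f$.

Now include or exclude the columns one at a time, never increasing the conditional expectation. Suppose $A$ has been included and $B$ excluded. The remainder of $T$ has a law of the same form, with size $r-|A|$ and columns $(I-P_A)x_j$ for $j\notin A\cup B$. Each conditional expectation is thus a ratio of coefficients of the two polynomials in Lemma 1, and these can be computed by interpolation. ∎

The next lemma records the effect of the two phases. The growth step is a rank-one update normalized by the current resolvent, a device familiar from Batson et al. (2012).

**Lemma 6.** *A growth step lowers $f$ by $\Lambda/2$, raises $L$ by $\log2$, and raises $d$ by at most $1/2$. Halving $\gamma$ lowers $L$ by at least $d(\gamma)/2$. For $0<c\le1$,*

$$f(c\gamma)\le f(\gamma)+(c^{-1}-1)R(\gamma).$$

*Proof.* The changes in $f$ and $L$ under growth are (6) with $t=1$. The increase in $d=n-\operatorname{tr}M$ is $x_j^\top M^2x_j/(2w_j^2)\le1/2$. The other two claims follow by applying, to each eigenvalue $\tau$ of $K$, the inequalities

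$$\log\frac{1+\tau}{1+\tau/2}\ge\frac{\tau}{2(1+\tau)},\qquad \frac1{1+c\tau}-\frac1{1+\tau}\le(c^{-1}-1)\frac{\tau}{(1+\tau)^2}. \qquad ∎$$

*Proof of Theorem 3.* Let $h_t$ be the number of halvings in round $t$. Each halving lowers $L$ by more than $k$, each growth phase raises it by $2k\log2$, and $L\ge0$. Hence

$$h_1+\dots+h_N\le2(N-1)\log2,\qquad\text{so}\qquad 2^{h_1+\dots+h_N}\le3^{N-1}. \tag{8}$$

This bounds the running time. Throughout each growth phase we have $d\le3k$, so Lemma 5 applies with $r=6k+1$.

Fix $\beta$ satisfying NC$(6k,k/16)$, and note that this entails $k\ge16$. It suffices to show that some round ends with $D\le\eta$. We may therefore assume that $D>0$ at the end of every round. Then $D>0$ throughout every growth phase, since growth lowers $f$.

By Lemmas 3 and 6, each growth step lowers $D$ by at least $4G/k=4(D+J)/k$. By Lemma 2, $J$ does not decrease during growth. So if $k$ consecutive growth steps lead from $\gamma$ to $\gamma'$, then for any $J_0\in[0,J(\gamma)]$,

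$$D(\gamma')+J_0\le(1-4/k)^k\{D(\gamma)+J_0\}\le e^{-4}\{D(\gamma)+J_0\}. \tag{9}$$

Let $a_t$, $b_t$ and $c_t$ be the values of $\gamma$ at the start, midpoint and end of the growth phase in round $t$. We apply (9) to each half of that phase.

For the first half, take $J_0=0$. This gives $D(b_t)\le e^{-4}D(a_t)$.

For the second half, take $J_0=J(b_t)$. Since $D(c_t)>0$, we get $J(b_t)\le e^{-4}\{D(b_t)+J(b_t)\}$, and thus $J(b_t)\le D(b_t)/4$. By part 2 of Lemma 2,

$$R(b_t)\le4G(b_t)\le5D(b_t).$$

This controls the loss caused by shrinking. With $h=h_{t+1}$, we have $a_{t+1}=2^{-h}c_t\ge2^{-h}b_t$ coordinatewise. Monotonicity of $f$ and Lemma 6 give

$$D(a_{t+1})\le D(b_t)+(2^h-1)R(b_t)\le5\cdot2^hD(b_t).$$

Therefore $D(b_{t+1})\le5e^{-4}\,2^{h_{t+1}}D(b_t)$. Using (8), $D(a_1)\le\|y\|^2$ and $15e^{-4}<1/2$, we conclude that

$$D(c_N)\le D(b_N)\le e^{-4}(15e^{-4})^{N-1}\|y\|^2\le2^{-N}\|y\|^2\le\eta. \qquad ∎$$

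## 4 Examples

### 4.1 Orthogonal and paired predictors

With $s_0=1$, the threshold in Theorem 1 is $\lambda_0=\{2+o(1)\}\sigma^2\log p$. The next result shows that neither the constant 2 nor the linear dependence on $\nu$ can be improved.

**Proposition 1.** *(a) Let $X=I_p$, $\mu=0$ and $\lambda=2a\sigma^2\log p$, with $0<a<1$. With probability tending to one as $p\to\infty$, the unique stationary point has $\|\hat\mu-\mu\|^2\ge\sigma^2p^{1-a-o(1)}$.*

*(b) For even $s=p$ and any $\nu\ge s$, there are $X$ and $\beta$ satisfying NC$(m,\nu)$ for all $m$ with the following property. If $\mu=X\beta$, then with probability at least $1-2p\,e^{-\lambda/(8\sigma^2)}$ the point $\gamma=0$ is stationary and has $\|\hat\mu-\mu\|^2=\lambda\nu/4$.*

*Proof.* See the Appendix.

### 4.2 Clustered predictors

Suppose the rows of $X$ are independent $\mathsf N(0,\Sigma)$ vectors, independent of $\varepsilon$, and that $p\ge2$. Assume $\Sigma_0\preceq\Sigma\preceq C\Sigma_0$, where $\Sigma_0$ is positive definite and block diagonal. The blocks are otherwise arbitrary, so correlations within a block may be as close to one as we like.

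**Proposition 2.** *Let $\beta$ have at most one nonzero entry in each block. There is a universal constant $c$ such that, if $n\ge c\{(m+s)\log p+\log(1/\delta)\}$, then NC$(m,3Cs)$ holds with probability at least $1-\delta$.*

*Proof.* See the Appendix.

All three theorems therefore apply, with constants that do not depend on the correlations within blocks. This gives a noisy, finite-sample counterpart of the robustness to clustering found by Wipf (2011).

### 4.3 A design on which the lasso fails

The lasso can have slow rates on correlated designs under every choice of tuning parameter (Foygel and Srebro, 2011; Dalalyan et al., 2017). Here is an example of that type, with unit columns and $s=1$.

Let $\sigma=1$, and let $e_0,\dots,e_N$ be the standard basis of $\mathbb R^{N+1}$. Take the columns $e_0$ and

$$\sqrt{1-1/N}\,e_0\pm e_j/\sqrt N,\qquad j=1,\dots,N .$$

Let $\mu=be_0$, with $b\ge3N^{3/2}$.

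**Proposition 3.** *Take $s_0=1$ and $\lambda=4\lambda_0$. With probability tending to one as $N\to\infty$, every stationary point of $F$ has squared prediction error $O(\log N)$, while every lasso fit, for every tuning parameter, has squared prediction error at least $N/10$.*

*Proof.* See the Appendix.

### 4.4 A design on which forward selection needs the logarithm

Forward selection repeatedly adds the column that most reduces the residual sum of squares.

**Proposition 4.** *For every even $s$ and every $N\ge2$, there are a design and an $s$-sparse $\beta$ satisfying NC$(m,3s)$ for all $m$ with the following property. If $y=X\beta$, then after any $t\le sN/4$ steps, forward selection has residual sum of squares at least $4^{-1-4t/s}\|y\|^2$.*

*Proof.* See the Appendix.

For large $N$, forward selection thus needs order $s\log(\|y\|^2/\eta)$ columns to reach accuracy $\eta$. Theorem 3, with $k=48s$, uses at most $288s+1$. The construction has columns that are arbitrarily close to parallel, so guarantees based on sparse eigenvalues say nothing here.

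## 5 Conclusion

With a suitably inflated noise variance, the sparse stationary points of the marginal likelihood satisfy a fast-rate oracle inequality, and a standard algorithm reaches them. The only design condition limits cancellation within the target. The same analysis removes the accuracy-dependent logarithm from polynomial-time subset selection under that condition.

Several questions remain. The choice of $\lambda$ requires an upper bound on $\sigma$. For stationary points whose degrees of freedom exceed the range of Condition NC, we have only the slow rate in Theorem 1(a). We also do not know whether the factor $\ell^2$ in Theorem 2 is needed, or what the best constant in Theorem 3 is.

## Appendix: Proofs for the examples

### A.1 Proof of Proposition 1

(a) Condition (2) gives $\gamma_j=(y_j^2/\lambda-1)_+$ and $\hat\mu_j=y_j(1-\lambda/y_j^2)_+$. Hence $|\hat\mu_j|\ge|y_j|-\sqrt\lambda$. The number of indices with $|y_j|\ge\sqrt\lambda+\sigma$ is binomial with mean $p^{1-a-o(1)}$. Chebyshev's inequality completes the proof.

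(b) Put $\kappa=s/\nu$. Take $s/2$ mutually orthogonal pairs of unit columns, with inner product $\kappa-1$ within each pair. Let every $\beta_j$ equal $\sqrt\lambda/(2\kappa)$.

Consider the ratio of $\sum\beta_j^2\|(I-P_T)x_j\|^2$ to $\|(I-P_T)\sum\beta_jx_j\|^2$ within one pair. It equals $1/\kappa$ if $T$ misses the pair, and the two quantities are equal otherwise. So NC$(m,\nu)$ holds for all $m$.

We have $x_j^\top\mu=\sqrt\lambda/2$ and $\|\mu\|^2=\lambda\nu/4$. By (2), $\gamma=0$ is stationary whenever $\max_j|x_j^\top\varepsilon|\le\sqrt\lambda/2$. A union bound gives the stated probability. ∎

### A.2 Proof of Proposition 2

The singular values of an $n\times l$ standard Gaussian matrix lie within $\sqrt l+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). By a union bound over supports, with probability at least $1-\delta$,

$$\tfrac n2\,b^\top\Sigma b\le\|Xb\|^2\le\tfrac{3n}2\,b^\top\Sigma b\qquad\text{for all $(m+s)$-sparse } b .$$

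Let $\rho_T(b)$ be the minimum of $(b-b')^\top\Sigma_0(b-b')$ over vectors $b'$ supported in $T$. For $|T|\le m$ and $s$-sparse $b$, minimizing the preceding bounds over $b'$ gives

$$\tfrac n2\,\rho_T(b)\le\|(I-P_T)Xb\|^2\le\tfrac{3Cn}2\,\rho_T(b).$$

The minimization defining $\rho_T$ separates over blocks. Since each block contains at most one nonzero $\beta_j$, we have $\rho_T(\beta)=\sum_j\beta_j^2\rho_T(e_j)$. Therefore

$$\sum_j\beta_j^2\|(I-P_T)x_j\|^2\le\tfrac{3Cn}2\,\rho_T(\beta)\le3C\,\|(I-P_T)X\beta\|^2. \qquad ∎$$

### A.3 Proof of Proposition 3

Since $s=1$, NC$(m,1)$ holds for all $m$. The first claim is Theorem 1(b) with $\delta=1/N$.

For a standard normal variable $W$, the mean of $|W|$ is less than $1$ and the mean of $(|W|-1)_+^2$ exceeds $0.15$. So, with probability tending to one,

$$|\varepsilon_0|\le\sqrt N/2,\qquad \sum_{j\ge1}|\varepsilon_j|\le N,\qquad \sum_{j\ge1}(|\varepsilon_j|-1)_+^2\ge N/10 .$$

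Put $c=\sqrt{1-1/N}$. The lasso residual $r$, for tuning parameter $\alpha\ge0$, is the projection of $y$ onto

$$\{r:\|X^\top r\|_\infty\le\alpha\}=\bigl\{r:\ |r_0|\le\alpha,\ \ c|r_0|+|r_j|/\sqrt N\le\alpha\ \text{ for all } j\ge1\bigr\}.$$

The prediction error is $\|\varepsilon-r\|^2$. Since $y_0>0$, we have $r_0\ge0$. Thus $r_0$ minimizes

$$(y_0-t)^2+\sum_{j\ge1}\bigl\{|\varepsilon_j|-\sqrt N(\alpha-ct)\bigr\}_+^2\qquad\text{over } t\in[0,\alpha].$$

The derivative is at most $-2(y_0-t)+2N^{3/2}$, which is negative for $t\le\sqrt N$. Hence $r_0\ge\min(\alpha,\sqrt N)$.

If $\alpha\ge\sqrt N$, then $(\varepsilon_0-r_0)^2\ge N/4$. If $\alpha<\sqrt N$, then $r_0=\alpha$, and $|r_j|\le\sqrt N\alpha(1-c)\le1$ for all $j\ge1$. The error is then at least $N/10$. ∎

### A.4 Proof of Proposition 4

First take $s=2$. In the sequence space with basis $e_0,e_1,\dots$, let

$$y=\sum_{i\ge0}2^{-i}e_i,\qquad y'=2\sum_{i\ge0}(-2)^{-i}e_i,\qquad x_1=\frac{y+y'}2,\qquad x_2=\frac{y-y'}2 .$$

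Then $y=x_1+x_2$. Add $N$ decoy columns

$$z_t=\sum_{i=0}^{N-1}(t\zeta)^ie_i,\qquad t=1,\dots,N,$$

where $\zeta>0$ is small. All of these vectors lie in a space of dimension $N+2$. Taking divided differences shows that, as $\zeta\to0$, the span of any $r$ decoys converges to the span of $e_0,\dots,e_{r-1}$.

Let a tilde denote deletion of the first $r$ coordinates. Then

$$\|\tilde y\|^2=4^{-r}\|y\|^2,\qquad \|\tilde y'\|^2=4\|\tilde y\|^2,\qquad \tilde y^\top\tilde y'=\pm\tfrac65\|\tilde y\|^2 .$$

It follows that $\|\tilde x_1\|^2+\|\tilde x_2\|^2=\frac52\|\tilde y\|^2$. It also follows that the squared cosine between $\tilde y$ and either $\tilde x_j$ is at most $121/185<3/4$. In the limit, adding one more decoy removes exactly $3/4$ of the residual sum of squares, and so beats adding $x_1$ or $x_2$.

There are finitely many subsets, so for small enough $\zeta$ the following hold.

- Forward selection chooses decoys in its first $N$ steps.
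- After $r\le N$ steps, its residual sum of squares is at least $\frac12\,4^{-r}\|y\|^2$.
- For every set $T$ of decoys, $\sum_{j=1}^2\|(I-P_T)x_j\|^2\le3\|(I-P_T)y\|^2$.

If $T$ contains $x_1$ or $x_2$, the last inequality holds with constant one.

For general even $s$, take $s/2$ mutually orthogonal copies of this design, with the sum of their responses. Summing over copies gives NC$(m,3s)$ for all $m$. Within each copy, forward selection follows a sequence of the kind just described. After $t$ steps in total, at least half of the copies have received at most $4t/s\le N$ steps. The residual sum of squares is therefore at least $\frac14\,4^{-4t/s}\|y\|^2$. ∎
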